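\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathbb V}
\newcommand{\p}{\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[A non-abelian Noether--Lefschetz theorem]{A non-abelian Noether--Lefschetz theorem and holomorphic isomonodromic deformation of Higgs bundles over linear systems}
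\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective surface with hyperplane class $H$, and consider a semisimple local system of rank $r$ on a smooth curve in $|dH|$, with $d$ large. Suppose that the isomonodromic deformation of its Higgs bundle is holomorphic along a germ $T\subset|dH|$ of codimension at most $d^2\deg X/20$, which is asymptotically one tenth of $\dim|dH|$. We prove that, for a general member of $T$, the local system extends up to unitary factors to the complement in $X$ of a curve of controlled degree, and that the member meets this curve nowhere transversally.

If the local system does not come from $X$ itself, we show that $T$ has codimension at least $d/2-r^2$. This bound is optimal up to the additive constant, and the loci close to it consist of curves everywhere tangent to a line. These are non-abelian counterparts of the Noether--Lefschetz theorem and of its refinements by Green, Voisin and Otwinowska. They require neither integrality of the local system nor algebraicity of $T$.
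\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Isomonodromic deformation of a Higgs bundle}
On a compact Riemann surface, the work of Hitchin \cite{Hit}, Donaldson \cite{Don}, Corlette \cite{Cor} and Simpson \cite{Simp92} attaches a polystable Higgs bundle of degree zero to each semisimple complex local system. Now let the complex structure vary in a family $\C_T\to T$ over a ball, and keep the monodromy fixed. The local systems $\V_t$ give Higgs bundles $(E_t,\theta_t)$, hence a section
\[
\sigma:T\longrightarrow\mathcal M_{\mathrm{Dol}}(\C_T/T).
\]
Following Hu, Sun and Zuo \cite{HSZ}, we call $\sigma$ the \textbf{isomonodromic deformation} of the Higgs bundle. It is real analytic \cite[Theorem 4.23]{CTW}, but it is rarely holomorphic.

\subsection{Holomorphicity and the non-abelian Noether--Lefschetz locus}
Simpson's \textbf{non-abelian Noether--Lefschetz locus} is the set of $t$ for which $\V_t$ underlies a polarizable $\mathbb C$-variation of Hodge structures. It is a closed complex analytic subset, and $\sigma$ is holomorphic on it \cite[Theorem 12.1]{Simp97}. Hu, Sun, Yang and Zuo \cite{HSYZ} proved that it is maximal with this property. Holomorphicity of $\sigma$ therefore plays the role of the condition that a flat cohomology class remains a Hodge class.

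Over the whole Teichm\"uller space $\mathcal T_g$, holomorphicity forces the monodromy to be unitary if the rank is small compared with $g$. This is \cite[Theorem G]{HSZ}, which follows work of Biswas, Heller and Heller \cite{BHH} in rank two and the theorems of Landesman and Litt \cite{LL1,LL2} on very general curves. Morris \cite{Mor} bounds the codimension of non-abelian Hodge loci in the moduli of curves. Without integrality these loci can be transcendental \cite{HZ}.

The classical theory behind the name concerns hypersurfaces of large degree in a fixed variety. For surfaces of degree $d$ in $\mathbb P^3$ it has three stages.
\begin{itemize}
\item Every Hodge class on a very general surface of degree $d\geq4$ comes from $\mathbb P^3$ (Noether--Lefschetz).
\item The exceptional loci have codimension at least $d-3$, and for $d\geq5$ equality occurs only for surfaces containing a line (Green \cite{Gre88,Gre89}, Voisin \cite{Voi}).
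\item For fixed $b$ and large $d$, the surfaces in a component of codimension at most $bd$ contain a curve of degree at most $b$ (Otwinowska \cite{Otw}).
\end{itemize}
Local systems form a cohomology of degree one, so the corresponding non-abelian problem is about curves on a surface.

\begin{quest}
Along which families of curves of large degree on a surface is an isomonodromic deformation holomorphic, and what geometry accounts for them?
\end{quest}

The results over $\mathcal T_g$ do not answer this. These curves form a family of codimension about $2g$ in moduli, and every local system restricted from the surface has holomorphic $\sigma$ along the whole family. The monodromy action of the full linear system on character varieties is studied by Katzarkov, Pantev and Simpson \cite{KPS} and by Banerjee \cite{Ban}. For simply connected surfaces the monodromy group has finite index in the mapping class group \cite{BS}, so \cite{LL2} applies to its finite orbits. A germ of positive codimension carries no such monodromy action. We prove analogues of all three stages by a local method.

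\subsection{Holomorphic loci come from the surface}\label{sec-setup}
\hfill

\noindent\textbf{Setup:} Let $X$ be a smooth connected complex projective surface with a very ample divisor $H$, and put $n=H^2$. Degrees of curves are taken with respect to $H$. Let $S\subset|dH|$ be the set of smooth curves, $\C\to S$ the universal curve, and $p:\C\to X$ the projection. Let $T\subset S$ be a locally closed complex submanifold of codimension $c$. Our results are local, so we take $T$ to be a ball over which $\C$ has a holomorphic section. Let $\V$ be a semisimple local system of rank at most $r$ on $\C_T$, with restrictions $\V_t$ to the fibers $C_t$. Unless otherwise stated, the constants in $O(\cdot)$ and the meaning of ``$d$ large'' depend only on $X$, $H$ and $r$.

\medskip

Unitary local systems have holomorphic $\sigma$ in every family. One can therefore hope to extend $\V_t$ only up to unitary factors.

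\begin{definition}\label{def-comes}
Let $C\in S$, and let $D\subset X$ be a reduced curve, possibly empty, which does not contain $C$. A local system on $C$ \textbf{comes from $X\setminus D$} if the homomorphism
\[
\pi_1(C\setminus D)\longrightarrow\pi_1(X\setminus D)
\]
is surjective and the monodromy representation is unitary on its kernel.
\end{definition}

If the monodromy is non-unitary and Zariski dense in a simple adjoint group, the kernel then acts trivially, and the local system is literally restricted from $X\setminus D$; see Remark~\ref{rmk-comes}.

\begin{thmx}\label{thm-A}
Let $d$ be large. Assume that $\sigma$ is holomorphic on $T$ and that
\[
c\leq nd^2/20.
\]
Then for every $t$ outside a proper closed analytic subset of $T$ there is a reduced curve $D_t\subset X$, possibly empty, such that:
\begin{itemize}
\item[(i)] $\V_t$ comes from $X\setminus D_t$;
\item[(ii)] $C_t$ and $D_t$ have intersection multiplicity at least two at each common point;
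\item[(iii)] $\deg D_t\leq 18c/d+O(1)$.
\end{itemize}
\end{thmx}

Since $\dim|dH|=nd^2/2+O(d)$, the theorem covers a fixed positive proportion of all codimensions. It applies in particular to the smooth part of every component of a non-abelian Noether--Lefschetz locus in this range. The constants $20$ and $18$ are not optimized. Conversely, a variation of Hodge structures on $X\setminus D$ which extends over one smooth member of $|dH|$ produces a holomorphic locus of codimension at most $(d+1)\deg D$ (Example~\ref{ex-converse}).

\subsection{The largest exceptional loci}
If $\V_t$ comes from $X$, then $\sigma$ is holomorphic over the whole universal cover of $S$ (Remark~\ref{rmk-comes}). In all other cases the codimension is large.

\begin{thmx}\label{thm-B}
Let $d$ be large. Assume that $\sigma$ is holomorphic on $T$ and that $\V_t$ does not come from $X$.
\begin{itemize}
\item[(i)] We have $c\geq d/2-r^2$.
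\item[(ii)] For each $b>0$ there is a constant $\kappa_b$, depending only on $X,H,r,b$, with the following property. If $d\geq\kappa_b$ and $c\leq bd$, then the curves of Theorem~\ref{thm-A} can be chosen so that
\[
\frac d2\deg D_t\leq c+\kappa_b.
\]
In particular, if $c<d-\kappa_1$, then a general member of $T$ is everywhere tangent to a line contained in $X$.
\end{itemize}
\end{thmx}

Example~\ref{ex-sharp} has $r=3$ and $c=d/2$. Thus, for arbitrary $X$, only the additive constant in (i) can be improved. For integral local systems we obtain a Noether--Lefschetz theorem in the usual form.

\begin{corx}\label{cor-C}
For large $d$ there is a countable union $Z\subset S$ of locally closed complex submanifolds of codimension at least $d/2-r^2$ with the following property. Let $t\in S\setminus Z$, let $K$ be a number field, and let
\[
\rho:\pi_1(C_t)\longrightarrow\mathrm{GL}_r(\OO_K)
\]
underlie a polarizable $\mathbb C$-variation of Hodge structures under every embedding $K\subset\mathbb C$. Then $\rho$ has finite image on $\Ker(\pi_1(C_t)\to\pi_1(X))$. If the image of $\rho$ is torsion free, then $\rho$ factors through $\pi_1(X)$.
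\end{corx}

\begin{proof}
Cover $S$ by countably many balls. Over each ball there are countably many semisimple local systems of rank $r$ defined over $\overline{\mathbb Q}$. Let $Z$ be the union of the non-abelian Noether--Lefschetz loci of those which do not come from $X$. Theorem~\ref{thm-B}(i) bounds the codimension of their smooth strata. For $t\notin Z$, the image of the kernel is bounded at every archimedean place of $K$. A subgroup of $\mathrm{GL}_r(\OO_K)$ with this property is finite.
\end{proof}

Almost every pencil in $|dH|$ misses $Z$. For example, over \emph{every} smooth member of almost every pencil of plane curves of large degree, all abelian schemes of relative dimension at most $r/2$ are isotrivial.

\subsection{The method}
Holomorphicity of $\sigma$ makes the harmonic metrics pluriharmonic on $\C_T$. This is the absolute lifting theorem of Hu, Shi and Zuo \cite{HShZ}, which for curves also follows from Toledo's computation \cite{Tol}. The task is to descend this metric along $p$.

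We encode the failure of descent in a vector bundle on $C_t$ with many sections. Its degree is controlled by the centralizer of the Higgs field, as in the Clifford-type arguments of \cite{HSZ,LL2}. In Section~\ref{sec-cast}, a higher rank version of Castelnuovo's method shows that most of these sections lie in one line subbundle. In Section~\ref{sec-nbhd} we prove that they define a foliation of $T$. A leaf of this foliation extends the metric to a neighborhood of $C_t$ in a blow-up of $X$. That neighborhood contains an open piece of a \emph{linear} system, which need not lie in $T$. In Section~\ref{sec-open}, analytic continuation along this linear system extends the metric to a Zariski open subset of $X$. Section~\ref{sec-small} proves Theorem~\ref{thm-B} and gives the examples.

\section{Preliminaries}

\subsection{Numerical invariants}
For large $d$, a curve $C\in S$ has degree $\delta=nd$ and genus $g$, where
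\begin{equation}\label{eq-num}
g=\frac{nd^2}{2}+O(d),\qquad \dim|dH|=nd^2-g+O(1)=\frac{nd^2}{2}+O(d).
\end{equation}
If $F$ is an equation of $C$, the tangent space of $S$ at $C$ is $H^0(X,dH)/\mathbb CF$. We regard it as a subspace of $H^0(C,\OO_C(d))$.

\subsection{Pluriharmonic metrics}
Fix a decomposition $\V=\bigoplus\V_j$ into irreducible local systems. All metrics will have the form $h=\bigoplus h_j$. Such a metric is the same as an equivariant map from the universal cover to the symmetric space
\[
Y=\prod_j\mathrm{GL}_{r_j}(\mathbb C)/\mathrm U(r_j),\qquad r_j=\rank\V_j.
\]
Write the flat connection on the underlying bundle $E=\bigoplus E_j$ as $\nabla+\Theta+\Theta^*$. Here $\nabla$ is unitary, and $\Theta=-\frac12h^{-1}\p h$ in a flat frame. The form $\Theta$ takes values in
\[
\mathcal P=\bigoplus_j\End E_j,\qquad\rank\mathcal P\leq r^2.
\]
It vanishes on a complex submanifold exactly when $h$ is locally constant along that submanifold. Flatness gives
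\begin{equation}\label{eq-flat}
\nabla^{1,0}\Theta=0,\qquad\nabla^{0,1}\Theta+\nabla^{1,0}\Theta^*=0,\qquad\nabla^2=-(\Theta+\Theta^*)\wedge(\Theta+\Theta^*).
\end{equation}

The metric is \textbf{pluriharmonic} if $\nabla^{0,1}\Theta=0$ and $\Theta\wedge\Theta=0$. In that case $h$ is real analytic, $\nabla\Theta=0$, and $(E,\nabla^{0,1},\Theta)$ is a holomorphic Higgs bundle. So a pluriharmonic metric on the total space of a family makes $\sigma$ holomorphic.

\subsection{Absolute lifting}
Let $\C_U\to U$ be a smooth projective family of curves of genus at least two over a connected, simply connected complex manifold. Assume that it has a holomorphic section $x_0$, and let $\V$ be a semisimple local system on $\C_U$. Call $h$ \textbf{normalized} if it is harmonic on each fiber and each $\det h_j$ is constant along $x_0$ in a flat frame.

The harmonic metric of an irreducible local system is unique up to a scalar. Hence a harmonic metric on one fiber extends to a unique normalized metric, which is smooth by the implicit function theorem. We need the following form of the results of \cite{Tol} and \cite[Theorem A]{HShZ}, and we include a proof.

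\begin{prop}\label{prop-lift}
If $\sigma$ is holomorphic on a nonempty open subset of $U$, then every normalized metric is pluriharmonic on all of $\C_U$.
\end{prop}

\begin{proof}
Put $\eta=i\tr(\Theta\wedge\Theta^*)$ and $\mathsf e(t)=\int_{C_t}\eta$. By the first variation formula for the energy, $\p\mathsf e$ is a constant multiple of the pull-back to $U$ of the Hopf differential $\tr(\theta_t^2)\in T^*\mathcal T_g$. This one-form is real analytic, since the isomonodromic deformation of each stable summand is real analytic \cite[Theorem 4.23]{CTW}. It is holomorphic on an open set, hence on $U$. Thus $\p\bar\p\mathsf e=0$.

Restrict the family to a disc with coordinate $s$, and let $(z,s)$ be local coordinates on the total space. Put $G_{a\bar b}=\nabla_{\bar b}\Theta_a$. Then $G_{a\bar b}^*=G_{b\bar a}$, and $G_{z\bar z}=0$ by harmonicity on the fibers. From \eqref{eq-flat} one obtains the Siu--Sampson identity \cite{Sam}
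\begin{equation}\label{eq-SS}
i\p\bar\p\eta=2\bigl(|G_{z\bar s}|^2+|[\Theta_z,\Theta_s]|^2\bigr)\,(i\,dz\wedge d\bar z)\wedge(i\,ds\wedge d\bar s).
\end{equation}
Integration over the fibers gives $G_{z\bar s}=G_{s\bar z}=0$ and $[\Theta_z,\Theta_s]=0$. In particular $(\nabla^{0,1})^2=0$.

The remaining coefficient $\xi=G_{s\bar s}$ is globally defined on each fiber. It satisfies
\[
\nabla_{\bar z}\xi=\nabla_{\bar s}G_{s\bar z}=0,\qquad[\xi,\Theta_z]=\nabla_{\bar s}[\Theta_s,\Theta_z]=0.
\]
So $\xi$ acts by a scalar on each stable summand of each fiber. Taking traces and restricting to $x_0$, where $\det h_j$ is constant, shows that these scalars vanish.

Every tangent vector of $\C_U$ lies over some disc, so $\nabla^{0,1}\Theta=0$ on $\C_U$. Finally, \eqref{eq-SS} on arbitrary surface germs gives $\Theta\wedge\Theta=0$.
\end{proof}

\begin{rmk}\label{rmk-comes}
Let a semisimple representation $\rho$ come from $X\setminus D$. Let $K_0$ be the closure of the image of the kernel in Definition~\ref{def-comes}. It is a compact group normalized by the image of $\rho$.

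1. Suppose that $\rho$ is Zariski dense in a simple adjoint complex group. If $K_0\neq1$, then $K_0$ is Zariski dense, hence a compact real form. It is then its own normalizer, and $\rho$ is unitary. So a non-unitary $\rho$ of this kind extends to $X\setminus D$.

2. Suppose that $D=\varnothing$, and let $G$ be the real Zariski closure of the image of $\rho$. The reductive groups $G$ and $G/K_0$ have the same symmetric space, which embeds totally geodesically in $Y$. By \cite{Cor,Sam}, the homomorphism $\pi_1(X)\to G/K_0$ admits an equivariant pluriharmonic map to this space. Its composition with $p$ is a pluriharmonic metric. Hence $\sigma$ is holomorphic over the universal cover of $S$.
\end{rmk}

\section{A Castelnuovo type estimate for vector bundles}\label{sec-cast}

In this section $d$ is large and $C\in S$ is arbitrary.

\begin{prop}\label{prop-cast}
Let $\E$ be a vector bundle on $C$ of rank $R\leq r^2+1$ and degree at most $nd^2$. Assume that $\E$ is generated by a subspace $W\subset H^0(C,\E)$ with
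\[
\dim W=\dim|dH|-c,\qquad 0\leq c\leq nd^2/20.
\]
Then there is a line subbundle $A\subset\E$ such that $W\cap H^0(C,A)$ has codimension at most $\frac54c+O(d)$ in $W$.
\end{prop}

\subsection{Restriction to a hyperplane section}
Let $\Gamma=\{p_1,\dots,p_\delta\}$ be a very general hyperplane section of $C$. For $m\in\mathbb Z$ and $1\leq j\leq\delta$, let $s(m,j)$ be the rank of the evaluation map
\[
H^0\bigl(C,\E(m)(-p_1-\dots-p_{j-1})\bigr)\longrightarrow\E(m)|_{p_j}.
\]
By the uniform position theorem, the variety of ordered transversal hyperplane sections of $C$ is irreducible \cite[Chapter III, \S1]{ACGH}. Hence $s(m,j)$ does not depend on the ordering of $\Gamma$. It follows that $s(m,j)\geq s(m,j+1)$. For $1\leq i\leq R$ put
\[
\ell_i(m)=\#\{j:s(m,j)\geq i\}.
\]
Then $\delta\geq\ell_1(m)\geq\dots\geq\ell_R(m)\geq0$, and
\begin{equation}\label{eq-diff}
\begin{aligned}
h^0(\E(m))-h^0(\E(m-1))&=\sum_i\ell_i(m),\\
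h^1(\E(m-1))-h^1(\E(m))&=\sum_i(\delta-\ell_i(m)).
\end{aligned}
\end{equation}
Multiplication by a linear form with no zero on $\Gamma$ shows that $\ell_i(m)$ is non-decreasing in $m$. Also $\ell_i(0)>0$, because $\E$ is globally generated.

\begin{lem}\label{lem-growth}
There is a constant $\kappa\geq0$, depending only on $(X,H)$, such that $\ell_i(m)>0$ implies
\[
\ell_i(m+a)\geq\min\{\delta,\ \ell_i(m)+an-\kappa\}\qquad\text{for all }a\geq0.
\]
\end{lem}

\begin{proof}
First let $a<d$, and let $\nu$ be the number of conditions imposed by $\Gamma$ on $H^0(X,aH)$. A section vanishing on $\Gamma$ vanishes on the irreducible hyperplane section of $X$ which cuts out $\Gamma$, because $an<\delta$. Thus
\[
\nu=h^0(X,aH)-h^0(X,(a-1)H)\geq an-\kappa_0+1
\]
for a constant $\kappa_0\geq0$. By uniform position, any $\nu$ points of $\Gamma$ impose independent conditions.

Put $j=\ell_i(m)$ and $j'=\min\{\delta,j+\nu-1\}$. The sections of $\E(m)$ vanishing at $p_1,\dots,p_{j-1}$ span a space of dimension at least $i$ at $p_{j'}$. Multiply them by a section of $aH$ which vanishes at $p_j,\dots,p_{j'-1}$ but not at $p_{j'}$. This gives $s(m+a,j')\geq i$, which is the assertion with $\kappa_0$ in place of $\kappa$.

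Applying this twice proves the assertion for $a\leq2d-2$, with $\kappa=2\kappa_0$. At $a=2d-2$ the minimum equals $\delta$, so monotonicity covers all larger $a$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-cast}}
We may assume $R\geq2$. Put $\alpha_i=\ell_i(0)/\delta$. By \eqref{eq-diff} and Lemma~\ref{lem-growth},
\[
h^1(\E)=\sum_i\sum_{m\geq1}(\delta-\ell_i(m))\leq\frac{nd^2}{2}\sum_i(1-\alpha_i)^2+O(d).
\]
The Riemann--Roch theorem and \eqref{eq-num} give
\begin{equation}\label{eq-up}
nd^2\geq\deg\E\geq h^0(\E)+nd^2\sum_i\Bigl(\alpha_i-\frac{\alpha_i^2}{2}\Bigr)-O(d).
\end{equation}
If $\alpha_1<1$, the lemma also gives $\ell_i(-m)\leq\max\{0,\ell_i(0)-mn+\kappa\}$ for $m\geq0$. In this case
\begin{equation}\label{eq-down}
h^0(\E)=\sum_i\sum_{m\geq0}\ell_i(-m)\leq\frac{nd^2}{2}\sum_i\alpha_i^2+O(d).
\end{equation}

We have $h^0(\E)\geq nd^2/2-c-O(d)$. Put $\epsilon=(c+\kappa'd)/(nd^2)$, where the constant $\kappa'$ is large enough to absorb the error terms. For large $d$ we have $\epsilon\leq0.051$. The two inequalities become
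\begin{equation}\label{eq-alpha}
\sum_i\Bigl(\alpha_i-\frac{\alpha_i^2}{2}\Bigr)\leq\frac12+\epsilon,\qquad\text{and}\qquad q:=\sum_i\alpha_i^2\geq1-2\epsilon\quad\text{if }\alpha_1<1.
\end{equation}
When $\alpha_1<1$, they imply
\[
\alpha_1\geq\frac{q}{\sum_i\alpha_i}\geq\frac{2q}{1+2\epsilon+q}\geq1-2\epsilon.
\]
So in all cases $\alpha_1-\alpha_1^2/2\geq\frac12-2\epsilon^2$. Subtracting this from the first inequality of \eqref{eq-alpha}, we get
\[
\sum_{i\geq2}\Bigl(\alpha_i-\frac{\alpha_i^2}{2}\Bigr)\leq\epsilon+2\epsilon^2\leq1.102\,\epsilon<0.057.
\]
Hence $\alpha_i\leq0.06$ for $i\geq2$. The sum $\mu=\sum_{i\geq2}\alpha_i$ therefore satisfies
\begin{equation}\label{eq-mu}
\mu\leq\frac{1.102}{0.97}\,\epsilon\leq1.14\,\epsilon<0.06,\qquad\mu(1+\mu)\leq\frac54\epsilon.
\end{equation}

Let $m$ be the least integer with $mn\geq\ell_2(0)+\kappa$, so that $m\leq\mu d+O(1)$. Since $\ell_2(0)<\delta$, Lemma~\ref{lem-growth} forces $\ell_2(-m)=0$. This means that the sections of $\E(-m)$ span at most a line at a general point. Thus $H^0(\E(-m))=H^0(A(-m))$ for some line subbundle $A\subset\E$. By \eqref{eq-diff}, monotonicity and \eqref{eq-mu},
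\[
h^0(\E)-h^0(A)\leq h^0(\E)-h^0(\E(-m))\leq m\delta(1+\mu)\leq\frac54c+O(d).
\]
This proves the proposition.\qed

\section{Extension of the harmonic metric to a neighborhood of the curve}\label{sec-nbhd}

We now work under the hypotheses of Theorem~\ref{thm-A}. By Proposition~\ref{prop-lift}, we may fix a pluriharmonic metric $h$ on $\C_T$, with Higgs field $\Theta$.

\subsection{Null subspaces}
Let $W_t\subset H^0(C_t,\OO_{C_t}(d))$ be the tangent space of $T$ at $t$. If $w\in W_t$ vanishes at $x\in C_t$, then $(w,0)$ is tangent to $\C_T\subset T\times X$ at $(t,x)$. These vectors form the kernel of $dp$. We write $\Theta_x(w)$ for the value of $\Theta$ on $(w,0)$. This defines a morphism of coherent sheaves
\[
\phi:\Ker\bigl(W_t\otimes\OO_{C_t}\to\OO_{C_t}(d)\bigr)\longrightarrow\mathcal P|_{C_t}.
\]
Put $\E_t=(W_t\otimes\OO_{C_t})/\Ker\phi$. The exact sequence
\begin{equation}\label{eq-E}
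0\longrightarrow\operatorname{Im}\phi\longrightarrow\E_t\longrightarrow\OO_{C_t}(d)
\end{equation}
shows that $\E_t$ is a vector bundle of rank at most $r^2+1$, generated by $W_t\subset H^0(\E_t)$. At a general point $x$, an element $w\in W_t$ vanishes as a section of $\E_t$ if and only if $w(x)=0$ and $\Theta_x(w)=0$.

Since $\Theta\wedge\Theta=0$, the sheaf $\operatorname{Im}\phi$ lies in the kernel of $\mathrm{ad}(\theta_t)$. The Higgs bundle $(\End E_t,\mathrm{ad}(\theta_t))$ is polystable of degree zero \cite{Simp92}. Hence $\deg\operatorname{Im}\phi\leq0$, and $\deg\E_t\leq nd^2$. So Proposition~\ref{prop-cast} applies to $\E_t$.

\begin{definition}
A subspace of $W_t$ is \textbf{null} if it lies in $H^0(A)$ for some line subbundle $A\subset\E_t$. Equivalently, any two of its elements satisfy
\begin{equation}\label{eq-null}
\Theta_x\bigl(w(x)w'-w'(x)w\bigr)=0\qquad\text{for all }x\in C_t,
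\end{equation}
where $\OO_{C_t}(d)$ is trivialized at $x$.
\end{definition}

If $x$ is not a base point of a null subspace, then \eqref{eq-null} shows that $\Theta_x$ kills every element of that subspace which vanishes at $x$.

\begin{lem}\label{lem-dist}
On the complement $T^\circ$ of a proper closed analytic subset of $T$, the space $W_t$ has a unique null subspace $\D_t$ of maximal dimension. These subspaces form a holomorphic distribution $\D$. Its corank $k$ and the base divisor $B_t\subset C_t$ of $\D_t$ satisfy
\begin{equation}\label{eq-kB}
k\leq\frac54c+O(d),\qquad\rank\D\geq k+2,\qquad\deg B_t\leq\frac92c+O(d).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq-null}, the null subspaces of dimension $j$ form a closed analytic subset $\Sigma_j$ of the Grassmann bundle of the tangent bundle of $T$. Its image in $T$ is closed analytic by Remmert's theorem. Let $j$ be the largest integer for which this image is $T$. Let $T^\circ$ be the complement of the image of $\Sigma_{j+1}$.

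Proposition~\ref{prop-cast} gives the bound for $k=\dim T-j$. Since $c\leq nd^2/20$, we get $j\geq k+2$ for large $d$. Two null subspaces of dimension $j$ therefore meet nontrivially. They then determine the same line subbundle, so their sum is null. Thus $\Sigma_j\to T$ is a proper holomorphic bijection over the manifold $T^\circ$, and hence an isomorphism there.

By the theorems of Clifford and Riemann--Roch, an effective line bundle $L$ of degree at most $nd^2=2g+O(d)$ has $h^0(L)\leq\frac12\deg L+O(d)$. Apply this to $L=\OO_{C_t}(d)(-B_t)$, whose sections include $\D_t$. We obtain $\deg B_t\leq2(c+k)+O(d)$.
\end{proof}

For $t\in T^\circ$, let $A_t\subset\E_t$ be the line subbundle determined by $\D_t$, and put $\Q_t=\E_t/A_t$. By maximality, $\D_t=W_t\cap H^0(A_t)$, so
\begin{equation}\label{eq-Q}
W_t/\D_t\subset H^0(C_t,\Q_t).
\end{equation}

\subsection{Integrability}

\begin{lem}\label{lem-int}
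The distribution $\D$ is integrable.
\end{lem}

\begin{proof}
Fix $t\in T^\circ$. Let $\lambda:\bigwedge^2\D_t\to W_t/\D_t$ be the map induced by the Lie bracket. By \eqref{eq-Q}, its values are sections of $\Q_t$.

\noindent\textbf{Claim:} If $x\in C_t$ is general and $w,w'\in\D_t$ vanish at $x$, then $\lambda(w,w')$ vanishes at $x$.

Indeed, $x\notin B_t$. So near $t$, the set $T_x=\{t'\in T:x\in C_{t'}\}$ is a smooth hypersurface transversal to $\D$. Extend $w,w'$ to holomorphic vector fields $v,v'$ on $T_x$ which are tangent to $\D$. The restriction of $\Theta$ to $T_x\times\{x\}$ kills $v$ and $v'$, because each $\D_{t'}$ is null. Since $\nabla\Theta=0$, it also kills $[v,v']$. Hence the value of $[v,v']$ at $t$ vanishes at $x$ as a section of $\E_t$. This proves the claim.

No nonzero element of the $k$-dimensional space $W_t/\D_t$ vanishes at $k$ general points. By the claim, the following statement therefore holds for $i=k$: for general $x_1,\dots,x_i$, the form $\lambda$ is zero on the subspace $\D_t(-x_1-\dots-x_i)$ of elements vanishing at these points.

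We descend on $i$. By \eqref{eq-kB}, the space $V=\D_t(-x_1-\dots-x_{i-1})$ has dimension at least three. Three general choices of $x_i$ give three independent linear forms on $V$, and $\lambda$ is zero on each of their kernels. Choose a basis of $V$ in which these forms are coordinates. Any two basis vectors lie in one of the three kernels, so $\lambda$ is zero on $V$. At $i=0$ we obtain $\lambda=0$.
\end{proof}

\subsection{Descent to a blow-up}
Let $\Xi$ be an effective divisor on a curve $C\in S$. Define $\beta:X_\Xi\to X$ by blowing up $\operatorname{mult}_q\Xi$ times over each $q\in C$, each time at the point lying on the strict transform of $C$. We identify $C$ with its strict transform. If $(z,y)$ are coordinates at $q$ with $C=\{y=0\}$, then $X_\Xi$ has coordinates $(z,\zeta)$ at $q$ with
\begin{equation}\label{eq-chart}
y=z^{\operatorname{mult}_q\Xi}\,\zeta.
\end{equation}
A local system on $C$ extends uniquely to a tubular neighborhood of $C$ in $X_\Xi$.

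\begin{prop}\label{prop-nbhd}
Let $t\in T^\circ$, $C=C_t$ and $\Xi=2B_t$. Then $h|_C$ extends to a pluriharmonic metric on a neighborhood of $C$ in $X_\Xi$.
\end{prop}

\begin{proof}
Let $T'$ be a local leaf of $\D$ through $t$. For $x\in C\setminus B_t$, the map $p:\C_{T'}\to X$ is a submersion near $(t,x)$, and $\Theta$ kills $\Ker dp$ there. So the germ of $h|_{\C_{T'}}$ at $(t,x)$ is the pull-back of a germ on $X$ at $x$.

Now let $q\in C$ be arbitrary, and put $a=\operatorname{mult}_qB_t\geq0$. We lift $\beta$ to $\C_{T'}$ near $q$ by the device of Tougeron's implicit function theorem \cite{Tou}. Choose a holomorphic arc $s\mapsto t(s)$ in $T'$ through $t$ whose tangent vector vanishes at $q$ to order exactly $a$. Near $q$, the curve $C_{t(s)}$ is a graph
\[
y=s\,z^ag_1(z)+s^2g_2(z,s),\qquad g_1(0)\neq0.
\]
Substitute $y=z^{2a}\zeta$ and $s=z^a\tau$, and divide by $z^{2a}$. We get
\[
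\zeta=\tau g_1(z)+\tau^2g_2(z,z^a\tau).
\]
This equation has a holomorphic solution $\tau(z,\zeta)$ with $\tau(z,0)=0$. Therefore
\[
\psi_q(z,\zeta)=\bigl(t(z^a\tau(z,\zeta)),\ \beta(z,\zeta)\bigr)
\]
is a holomorphic map from a neighborhood of $q$ in $X_\Xi$ to $\C_{T'}$. It is the identity on $C$, and $p\circ\psi_q=\beta$.

Each $\psi_q^*h$ is pluriharmonic. By the first paragraph, its germ at a point of $C\setminus B_t$ depends neither on $q$ nor on the arc. So these metrics glue to a germ along $C$, and hence to a metric on a neighborhood of $C$.
\end{proof}

\section{Extension to a Zariski open subset of the surface}\label{sec-open}

\subsection{Continuation along a linear system}
The next statement does not involve $T$.

\begin{prop}\label{prop-open}
Let $d$ be large and $C\in S$. Let $\Xi$ be an effective divisor on $C$ with
\[
\deg\Xi+1<h^0(X,(d-1)H).
\]
Let $\V$ be a semisimple local system on $C$ which has a pluriharmonic metric on a neighborhood of $C$ in $X_\Xi$. Then there is a reduced curve $D\subset X$, possibly empty, with $\deg D<nd$ and such that:
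\begin{itemize}
\item[(i)] $\V$ comes from $X\setminus D$;
\item[(ii)] $C$ and $D$ have intersection multiplicity at least two at each common point;
\item[(iii)] the strict transforms of $C$ and $D$ in $X_\Xi$ are disjoint.
\end{itemize}
\end{prop}

\begin{proof}
Let $F$ be an equation of $C$, and let $\rho$ be the monodromy of $\V$. Fix $x_0\in C$ outside $\Xi$. Choose $0\neq u\in H^0(X,(d-1)H)$ vanishing on the subscheme $\Xi+x_0$. For degree reasons, $u$ does not vanish identically on $C$. Put
\[
X^\circ=\{u\neq0\},\qquad C^\circ=C\cap X^\circ,\qquad C_v=\{F+uv=0\}\quad\text{for }v\in H^0(X,H).
\]
Let $U\subset H^0(X,H)$ be the Zariski open set on which $C_v$ is smooth, and let $\widetilde U$ be its universal cover.

\medskip
\noindent\textbf{Step 1: the metric extends over $\widetilde U$.}
Each $C_v$ contains $\Xi+x_0$. By \eqref{eq-chart}, over a small ball $U_0\subset U$ around $0$, the projection $p:\C_{U_0}\to X$ lifts holomorphically to the given neighborhood of $C$ in $X_\Xi$. Pulling back gives a pluriharmonic metric on $\C_{U_0}$. It is constant along the section $x_0$, and locally constant along the fibers of $p$ over $X^\circ$. In particular it is normalized, and $\sigma$ is holomorphic on $U_0$.

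Because of the section $x_0$, we have $\pi_1(\C_{\widetilde U})=\pi_1(C)$. By Proposition~\ref{prop-lift}, the metric extends to a pluriharmonic metric on $\C_{\widetilde U}$.

\medskip
\noindent\textbf{Step 2: topology of the incidence variety.}
Consider
\[
\C^\circ=\{(v,x)\in U\times X^\circ:x\in C_v\}.
\]
It is Zariski open in an affine space bundle over $X^\circ$. We check that $p:\C^\circ\to X^\circ$ is surjective. Fix $x\in X^\circ$. The curves $C_v$ through $x$ have the finite base locus $\{x\}\cup(C\setminus C^\circ)$. Since $H$ is very ample, one of them is smooth at $x$. For each $q\in C\setminus C^\circ$, one of them has $v(q)=0$, and is therefore smooth at $q$. By Bertini's theorem a general one is smooth.

Thus $p$ is a surjective smooth morphism with connected fibers. For such a morphism, Nori's lemma \cite[Lemma 1.5]{Nor} gives an exact sequence
\begin{equation}\label{eq-nori}
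\pi_1(p^{-1}(x))\longrightarrow\pi_1(\C^\circ)\longrightarrow\pi_1(X^\circ)\longrightarrow1\qquad\text{for general }x.
\end{equation}

The section $F$ and the sections $uv$ embed $X^\circ$ in a projective space, and a general $C_v\cap X^\circ$ is a general hyperplane section. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Theorem 1.1]{FL}, its fundamental group surjects onto $\pi_1(X^\circ)$. The finite set $C_v\setminus X^\circ$ is independent of $v$, so $\C^\circ\to U$ is a topological fiber bundle. Hence
\[
\iota:\pi_1(C^\circ)\longrightarrow\pi_1(X^\circ)
\]
is surjective as well.

\medskip
\noindent\textbf{Step 3: descent.}
The metric of Step 1 gives a real analytic map $f$ from the universal cover of $\C^\circ$ to $Y$. It is equivariant under $\pi_1(C^\circ)$. Its differential kills $\Ker dp$ on a nonempty open set, hence everywhere. By \eqref{eq-nori} and continuity, $f$ is invariant under the kernel of $\pi_1(\C^\circ)\to\pi_1(X^\circ)$.

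Let $\widetilde X^\circ$ be the universal cover of $X^\circ$. We have shown that $f$ is defined on $\C^\circ\times_{X^\circ}\widetilde X^\circ$. It is constant on the fibers over $\widetilde X^\circ$, since these are connected. So it descends to a real analytic map $\bar f:\widetilde X^\circ\to Y$, and
\begin{equation}\label{eq-equiv}
\bar f\circ\iota(\gamma)=\rho(\gamma)\cdot\bar f\qquad\text{for }\gamma\in\pi_1(C^\circ).
\end{equation}

\medskip
\noindent\textbf{Step 4: the branch curve.}
Let $N\subset\pi_1(X^\circ)$ be the group of deck transformations which leave $\bar f$ unchanged. It is normal, by \eqref{eq-equiv} and the surjectivity of $\iota$. Let $D$ be the union of those components of $\{u=0\}$ whose meridians do not lie in $N$. Then $\deg D\leq n(d-1)$, and $N$ contains the kernel of the surjection $\pi_1(X^\circ)\to\pi_1(X\setminus D)$.

The map $\pi_1(C\setminus D)\to\pi_1(X\setminus D)$ is surjective because $\iota$ is. An element of its kernel lifts to some $\gamma\in\pi_1(C^\circ)$ with $\iota(\gamma)\in N$. By \eqref{eq-equiv}, $\rho(\gamma)$ fixes every metric in the image of $\bar f$. This proves (i).

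Suppose that $C$ meets $D$ with multiplicity one at $q$. A small loop $\gamma$ around $q$ in $C$ is then a meridian of $D$ in $X\setminus D$. But $\rho(\gamma)=1$, so $\iota(\gamma)\in N$. This contradicts the definition of $D$ and proves (ii).

Finally, suppose that the strict transform of $D$ meets $C$ at $q$. Take a small ball $P\subset X_\Xi$ around $q$, on which the given metric is a single-valued real analytic map to $Y$. Near a point of $P\cap C^\circ$, this map agrees with a branch of $\bar f$, by Step 1 and the submersivity of $p$. So that branch is single-valued on the connected set $P\cap\beta^{-1}(X^\circ)$. This set contains a meridian of a component of $D$, which again contradicts the definition of $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-A}}\label{sec-proofA}
Let $t\in T^\circ$ and $\Xi=2B_t$. By \eqref{eq-kB}, for large $d$ we have
\[
\deg\Xi+1\leq9c+O(d)\leq\frac{9}{20}nd^2+O(d)<h^0(X,(d-1)H).
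\]
Propositions~\ref{prop-nbhd} and \ref{prop-open} give a curve $D=D_t$ satisfying (i) and (ii). It remains to bound $e=\deg D$, and we may assume $e>0$.

Let $m_1,m_2,\dots$ be the multiplicities of the successive strict transforms of $D$ at the $2\deg B_t$ centers of $\beta$. Since the final strict transform $\widehat D$ misses $C_t$, we have
\begin{equation}\label{eq-mult}
de=C_t\cdot D=\sum_im_i\leq2\deg B_t+\sum_i\binom{m_i}{2}.
\end{equation}
The last sum equals $p_a(D)-p_a(\widehat D)$. The curve $\widehat D$ is reduced and has at most $e$ components, so $p_a(\widehat D)\geq1-e$. By adjunction and the Hodge index theorem, $p_a(D)\leq e^2/(2n)+O(e)$. Therefore
\begin{equation}\label{eq-de}
de\leq2\deg B_t+\frac{e^2}{2n}+O(e).
\end{equation}
As $e<nd$, this gives $de/2\leq2\deg B_t+O(d)\leq9c+O(d)$, which is (iii).\qed

\section{Non-existence of holomorphic deformations in small codimension}\label{sec-small}

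\subsection{Line bundles of small degree}
When $c=O(d)$, the error terms in \eqref{eq-kB} can be reduced to constants. We use two standard facts.

\begin{lem}\label{lem-small}
Let $d$ be large and $C\in S$.
\begin{itemize}
\item[(i)] A line bundle $L$ on $C$ of degree at most $ad$ has $h^0(L)$ bounded in terms of $X$, $H$ and $a$.
\item[(ii)] The gonality of $C$ is at least $d-O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $L$ is globally generated. Then $L(1)$ is very ample of degree at most $(a+n)d$. Castelnuovo's bound \cite[Chapter III, \S2]{ACGH} gives
\[
2g\,\bigl(h^0(L(1))-2\bigr)\leq(a+n)^2d^2.
\]
Now use \eqref{eq-num}.

(ii) Choose $a_0$ such that $K_X+a_0H$ is globally generated. By adjunction, any set of at most $d-a_0+1$ points of $C$ imposes independent conditions on $|K_C|$. By Riemann--Roch, such a set does not move in a pencil.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-B}}
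Assume $c\leq bd$. In this proof the constants may also depend on $b$. Take $t\in T^\circ$ and the curve $D_t$ of Section~\ref{sec-proofA}. It is nonempty, since $\V_t$ does not come from $X$. By \eqref{eq-kB} and Theorem~\ref{thm-A}(iii), we have $\deg B_t=O(d)$ and $\deg D_t=O(1)$.

The subsheaf of $A_t$ generated by $\D_t$ maps isomorphically onto $\OO_{C_t}(d)(-B_t)$ under \eqref{eq-E}. Hence
\[
\deg\Q_t=\deg\E_t-\deg A_t\leq\deg B_t.
\]
The bundle $\Q_t$ is globally generated of rank at most $r^2$. If it is nonzero, it is therefore an extension of $\det\Q_t$ by a trivial bundle. In all cases \eqref{eq-Q} gives
\begin{equation}\label{eq-k}
k\leq h^0(\Q_t)\leq h^0(\det\Q_t)+r^2-1.
\end{equation}
So $k=O(1)$ by Lemma~\ref{lem-small}(i). The same lemma gives
\[
h^1\bigl(\OO_{C_t}(d)(-B_t)\bigr)=h^0\bigl(K_X|_{C_t}(B_t)\bigr)=O(1).
\]
By Riemann--Roch,
\[
\dim|dH|-c-k=\dim\D_t\leq nd^2-\deg B_t-g+O(1).
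\]
With \eqref{eq-num}, this yields
\begin{equation}\label{eq-Bsharp}
\deg B_t\leq c+O(1).
\end{equation}
Substituting into \eqref{eq-de}, we get $d\deg D_t\leq2c+O(1)$. This is the inequality in (ii). If $c<d-\kappa_1$, it forces $\deg D_t=1$, and the tangency follows from Theorem~\ref{thm-A}(ii).

For (i) we may assume $c<d/2$. Then $D_t$ is a line, so all $m_i\leq1$, and \eqref{eq-mult} gives
\[
d\leq2\deg B_t.
\]
By \eqref{eq-Bsharp} and Lemma~\ref{lem-small}(ii), the degree of $\det\Q_t$ is less than the gonality of $C_t$. So $h^0(\det\Q_t)\leq1$, and $k\leq r^2$ by \eqref{eq-k}. Since $\deg B_t\leq d$, the scheme $B_t$ imposes independent conditions on $|dH|$. The subspace $\D_t$ vanishes on $B_t$ and has codimension $c+k$ in the tangent space of $S$. Therefore
\[
\frac d2\leq\deg B_t\leq c+k\leq c+r^2.
\]
This proves (i).\qed

\subsection{Examples}

\begin{exa}[The bound $d/2$]\label{ex-sharp}
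Let $(E_0,o)$ be an elliptic curve. Take $X=E_0\times\mathbb P^1$, polarized by $\OO_{E_0}(3o)\boxtimes\OO(1)$. Then $D=\{o\}\times\mathbb P^1$ is a line. Let $d$ be even. The restriction map $H^0(X,dH)\to H^0(D,\OO(d))$ is surjective. So the curves which meet $D$ in $d/2$ distinct points, each with multiplicity two, form a submanifold of codimension $d/2$ in $|dH|$. It contains smooth curves by Bertini's theorem, since $|dH-D|$ has no base points. Let $T\subset S$ be a small ball in this submanifold.

Write $E_0=\Lambda\backslash\mathbb H$, where $\Lambda\subset\mathrm{PSL}_2(\mathbb R)$ is a cocompact Fuchsian group whose quotient orbifold has a single cone point, of order two, at $o$. The pull-back of the divisor $o$ to $\C_T$ is divisible by two. Hence $\C_T\to E_0$ lifts to a holomorphic map from the universal cover of $\C_T$ to $\mathbb H$, equivariant for some $\rho:\pi_1(C_t)\to\Lambda$. Through the adjoint representation, this is the period map of a polarized variation of Hodge structures of rank three on $\C_T$. So $\sigma$ is holomorphic on $T$.

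The induced map $C_t\to\operatorname{Im}(\rho)\backslash\mathbb H$ is nonconstant, hence surjective. Thus $\operatorname{Im}(\rho)$ is a cocompact Fuchsian group, and its commutator subgroup is unbounded. Since $\pi_1(X)$ is abelian, the local system does not come from $X$.
\end{exa}

\begin{exa}[Loci attached to a branch curve]\label{ex-converse}
Let $D=\{u=0\}$ be a nonempty reduced curve in $X$, and take a polarized $\mathbb C$-variation of Hodge structures on $X\setminus D$. Let $C=\{F=0\}$ be a member of $S$ not contained in $D$. Suppose that the restriction of the variation to $C\setminus D$ has trivial monodromy around each puncture.

The smooth curves $\{F+uv=0\}$, with $v\in H^0(X,dH-D)$, all meet $D$ in the same finite set. Their punctured parts therefore form a topological fiber bundle, and their local monodromies remain trivial. By Griffiths' extension theorem \cite{Gri}, the variation extends across the punctures in this family. This gives a locus on which $\sigma$ is holomorphic, of codimension at most
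\[
h^0(D,\OO_D(d))\leq(d+1)\deg D.
\]
So the linear relation between $\deg D_t$ and $c/d$ in Theorem~\ref{thm-A} is of the right order.
\end{exa}

\begin{thebibliography}{99}

\bibitem{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris,
\emph{Geometry of algebraic curves, Vol.~I},
Grundlehren Math. Wiss., vol.~267, Springer, New York, 1985.

\bibitem{Ban}
I. Banerjee,
\emph{Monodromy action on character varieties for Lefschetz pencils},
arXiv:2608.01700, (2026).

\bibitem{BS}
I. Banerjee and N. Salter,
\emph{Monodromy and vanishing cycles for sufficiently ample linear systems on simply connected surfaces},
arXiv:2512.04018, (2025).

\bibitem{BHH}
I. Biswas, L. Heller, and S. Heller,
\emph{Holomorphic Higgs bundles over the Teichm\"uller space},
arXiv:2308.13860, (2023).

\bibitem{CTW}
B. Collier, J. Toulisse, and R. Wentworth,
\emph{Higgs bundle, isomonodromic leaves and minimal surfaces},
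arXiv:2512.07152, (2025).

\bibitem{Cor}
K. Corlette,
\emph{Flat $G$-bundles with canonical metrics},
J. Differential Geom., \textbf{28}, (1988), 361--382.

\bibitem{Don}
S. K. Donaldson,
\emph{Twisted harmonic maps and the self-duality equations},
Proc. London Math. Soc. (3), \textbf{55}, (1987), 127--131.

\bibitem{FL}
W. Fulton and R. Lazarsfeld,
\emph{Connectivity and its applications in algebraic geometry},
Lecture Notes in Math., vol.~862, pp.~26--92, Springer, Berlin, 1981.

\bibitem{Gre88}
M. L. Green,
\emph{A new proof of the explicit Noether--Lefschetz theorem},
J. Differential Geom., \textbf{27}, (1988), 155--159.

\bibitem{Gre89}
M. L. Green,
\emph{Components of maximal dimension in the Noether--Lefschetz locus},
J. Differential Geom., \textbf{29}, (1989), 295--302.

\bibitem{Gri}
P. A. Griffiths,
\emph{Periods of integrals on algebraic manifolds. III},
Inst. Hautes \'Etudes Sci. Publ. Math., \textbf{38}, (1970), 125--180.

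\bibitem{Hit}
N. J. Hitchin,
\emph{The self-duality equations on a Riemann surface},
Proc. London Math. Soc. (3), \textbf{55}, (1987), 59--126.

\bibitem{HShZ}
T. Hu, M. Shi, and K. Zuo,
\emph{Holomorphic isomonodromic deformations of Higgs bundles: absolute lifting, spectral flatness, and nilpotent rigidity},
arXiv:2609.12416, (2026).

\bibitem{HSYZ}
T. Hu, R. Sun, J. Yang, and K. Zuo,
\emph{Isomonodromic deformations of Higgs bundles and characterization of the non-abelian Noether--Lefschetz locus},
arXiv:2606.18768, (2026).

\bibitem{HSZ}
T. Hu, R. Sun, and K. Zuo,
\emph{Non-abelian Kodaira--Spencer map and non-existence of holomorphic isomonodromic deformation of Higgs bundles over Teichm\"uller spaces},
arXiv:2512.15478, (2025).

\bibitem{HZ}
T. Hu and K. Zuo,
\emph{On the algebraicity of non-abelian Noether--Lefschetz loci of rank-two real local systems},
arXiv:2609.33537, (2026).

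\bibitem{KPS}
L. Katzarkov, T. Pantev, and C. Simpson,
\emph{Density of monodromy actions on non-abelian cohomology},
Adv. Math., \textbf{179}, (2003), 155--204.

\bibitem{LL1}
A. Landesman and D. Litt,
\emph{Geometric local systems on very general curves and isomonodromy},
J. Amer. Math. Soc., \textbf{37}, (2024), 683--729.

\bibitem{LL2}
A. Landesman and D. Litt,
\emph{Canonical representations of surface groups},
Ann. of Math. (2), \textbf{199}, (2024), 823--897.

\bibitem{Mor}
N. H. Morris,
\emph{Flat vector bundles on very general curves and codimension of non-abelian Hodge loci},
arXiv:2512.08620, (2025).

\bibitem{Nor}
M. V. Nori,
\emph{Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. (4), \textbf{16}, (1983), 305--344.

\bibitem{Otw}
A. Otwinowska,
\emph{Composantes de petite codimension du lieu de Noether--Lefschetz: un argument asymptotique en faveur de la conjecture de Hodge pour les hypersurfaces},
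J. Algebraic Geom., \textbf{12}, (2003), 307--320.

\bibitem{Sam}
J. H. Sampson,
\emph{Applications of harmonic maps to K\"ahler geometry},
Contemp. Math., vol.~49, pp.~125--134, Amer. Math. Soc., Providence, RI, 1986.

\bibitem{Simp92}
C. T. Simpson,
\emph{Higgs bundles and local systems},
Inst. Hautes \'Etudes Sci. Publ. Math., \textbf{75}, (1992), 5--95.

\bibitem{Simp97}
C. T. Simpson,
\emph{The Hodge filtration on nonabelian cohomology},
Proc. Sympos. Pure Math., vol.~62, Part 2, pp.~217--281, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{Tol}
D. Toledo,
\emph{Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space},
Geom. Funct. Anal., \textbf{22}, (2012), 1015--1032.

\bibitem{Tou}
J.-C. Tougeron,
\emph{Id\'eaux de fonctions diff\'erentiables},
Ergeb. Math. Grenzgeb., vol.~71, Springer, Berlin, 1972.

\bibitem{Voi}
C. Voisin,
\emph{Une pr\'ecision concernant le th\'eor\`eme de Noether},
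Math. Ann., \textbf{280}, (1988), 605--611.

\end{thebibliography}
\end{document}
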